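\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\rest}{{\upharpoonright}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\Proof}{\noindent{\em Proof}. }
\newcommand{\QED}{\hspace*{\fill}$\Box$\medskip}

\title{{\bf Martin-L\"of Randomness from\\ Algorithmically Independent Sequences}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single imperfect sequence need not compute a Martin-L\"of random one. We determine how many independent sequences are needed. Suppose that the $n$-bit prefixes of each sequence have Kolmogorov complexity $\Omega(\log^{(\lambda)} n)$, where the logarithm is iterated a real number $\lambda\geq0$ of times. Then $t\geq2$ independent sequences are guaranteed to compute a random sequence if and only if $t>\lambda$. When $t>\lambda$, the output can be made random relative to each input. When $t\leq\lambda$, the inputs may fail to compute any sequence of positive constructive Hausdorff dimension. Thus every additional source compensates for exactly one logarithm, and two sources already work far below the bound $\log n$ that limits two-source extractors. Independence is defined by statistical tests, following Levin, and holds almost surely for the outputs of independent randomized algorithms. For two sources, effective tests suffice. For more sources, the exact bound uses tests relative to the halting problem, and effective tests cost at most one further source.
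\end{abstract}

\section{Introduction}

Several defective sources of randomness that have nothing to do with one another can often be combined into a good one. For random variables this is classical. Chor and Goldreich~\cite{CG88} showed that two independent $n$-bit sources with min-entropy slightly above $\log n$ yield an almost unbiased bit. The bound is optimal up to an additive constant, because every $2$-coloring of a $2^n\times2^n$ table has a monochromatic subtable with $\Omega(n)$ rows and $\Omega(n)$ columns.

For individual infinite sequences, the corresponding goal is to compute a Martin-L\"of random sequence. One source is not enough. Miller~\cite{Mil11} constructed a sequence of constructive Hausdorff dimension $1/2$ that computes nothing of higher dimension, and Greenberg and Miller~\cite{GM11} constructed a sequence of dimension $1$ that computes no random sequence. Calude and Zimand~\cite{CZ08} studied two notions of independence for arbitrary sequences, both with logarithmic precision. For the weaker one, Zimand~\cite{Zim07} proved that two independent sequences of positive dimension compute a sequence of dimension $1$. He also showed that complexity $c\log n$, for a large constant $c$, suffices to obtain infinitely many prefixes of high complexity. Later work allowed more dependence between the inputs~\cite{Zim09}; see the survey~\cite{Zim11}. These theorems do not produce a random sequence, and they say nothing about inputs of sublogarithmic complexity. For sequences of very low complexity, Calude and Zimand suggest that a finer definition is required. They also point out that their stronger notion is not preserved by Turing reductions, and they ask whether non-random independent sequences can be used to build a new sequence independent with each of them.

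The objective of this paper is to find out how many independent sequences, of how much complexity, are needed to compute a random one. We use a form of Levin's approach to independence~\cite{Lev84,Lev12}. Sequences are \emph{ML-independent} if no Martin-L\"of test refutes the hypothesis that they were printed by randomized algorithms using separate coins. They are \emph{strongly ML-independent} if this remains so for tests that may consult the halting problem. Both notions are preserved by Turing reductions, and both remain meaningful below $\log n$.

The answer (Theorem~\ref{t:main}) is that the number of sources counts logarithms. If the prefixes of each input have complexity $\Omega(\log^{(\lambda)}n)$, then the number of strongly ML-independent sequences that is necessary and sufficient is
\[
\max\{2,\lfloor\lambda\rfloor+1\}.
\]
For example, two sequences suffice if they have positive dimension, or complexity $(\log n)^{0.01}$, or even complexity $2^{\sqrt{\log\log n}}$. At complexity $\Omega(\log\log n)$ two sequences do not suffice, but three do. At complexity $\Omega(\log\log\log n)$ three do not suffice, but four do, and so on. The transition is abrupt. With enough sources we obtain a sequence that is random relative to each input. With one source fewer, there are inputs that compute only sequences of dimension $0$. These inputs are actually generated by independent randomized algorithms, so the lower bound applies to every definition of independence that such outputs satisfy almost surely.

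For $\lambda<2$ the result needs only ML-independence. In particular, one fixed truth-table reduction turns every ML-independent pair of positive dimension into a sequence that is random relative to each member of the pair. Both the hypothesis and the conclusion here are stronger than in~\cite{Zim07}. Under this hypothesis we get a positive answer to the question of~\cite{CZ08} on building a new independent sequence. For $\lambda\geq2$ we determine the number of ML-independent sources up to one.

The bound $\log n$ can be passed because a Turing reduction may wait for a short description of its input and then work with the description. Two descriptions can be fed to an extractor if they are nearly shortest and neither is exponentially longer than the other. To prevent this, $t$ sources must take turns, each one gaining complexity only at every $t$-th step of a tower of exponentials. Each of them then lags $t$ logarithms behind its length. The lower bound shows that this behavior is possible and defeats all Turing reductions. A separate difficulty is that the search for short descriptions can itself bias the output. We deal with it by letting the sources influence the search only through a small number of one-bit votes.

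Several ingredients come from earlier work. Lemma~\ref{l:matrix} is a version of the random table of~\cite{CG88}. Block-by-block extraction from two sequences is due to~\cite{Zim07}. The use of finite advice to find nearly shortest descriptions appears in~\cite{FHPVW06,BDS09}. That one randomized algorithm can print a non-computable sequence computing no random sequence is due to V'yugin~\cite{Vyu82}; see also~\cite{BP17,HP19}. As in those constructions, our algorithms risk a small probability of waiting forever. The pigeonhole step in Claim~\ref{c:record} is of the kind used in the Ramsey theory of products of finite sets~\cite{TT12}.

\subsection{Preliminaries}

Strings are finite and sequences are infinite; both are binary. When convenient we write bits as $\pm1$. We write $x\rest n$ for the $n$-bit prefix of $x$, and $\sigma\preceq x$ if $\sigma$ is a prefix of $x$. The join $x_1\oplus\cdots\oplus x_t$ interleaves the bits of its arguments. A tuple $\bar x=(x_1,\ldots,x_t)$ computes whatever its join computes. Logarithms are binary, and $\emptyset'$ is the halting problem. For integers, ``almost all'' means all but finitely many.

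Plain and prefix-free complexity are denoted by $C$ and $H$. An oracle $X$ may be a string, in which case a query past its end diverges. In all cases $\sum_w2^{-H^X(w)}\leq1$. A sequence $z$ is (Martin-L\"of) random relative to $x$ if $H^x(z\rest n)\geq n-O(1)$. Its constructive Hausdorff dimension is $\dim(z)=\liminf_n C(z\rest n)/n$.

A \emph{randomized algorithm} $\Gamma$ reads a sequence $r$ of fair coins and prints, bit by bit, a string or sequence $\Gamma(r)$. We list these algorithms effectively and put $U(0^e1r)=\Gamma_e(r)$. The a priori probability of a string $\sigma$ is $M(\sigma)=\Pr[\sigma\preceq U(r)]$.

\begin{fact}\label{f:M} {\rm (See \cite{ZL70,DH10}.)}
\begin{itemize}
\item[\rm(a)] If $R:\zo^*\to[0,\infty)$ is lower semicomputable and $R(\sigma)\geq R(\sigma0)+R(\sigma1)$ for all $\sigma$, then $R=O(M)$.
\item[\rm(b)] $C(\sigma)\leq-\log M(\sigma)+H(|\sigma|)+O(1)$.
\item[\rm(c)] A sequence $x$ is random if and only if $M(x\rest n)=O(2^{-n})$.
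\end{itemize}
\end{fact}

The \emph{truncation} of an effectively open set $G$ at a rational $\kappa$ is obtained by enumerating the cylinders of $G$ and stopping forever if the measure is about to exceed $\kappa$. It is effectively open, it has measure at most $\kappa$, and it equals $G$ if $\Pr(G)\leq\kappa$. We denote by $L(\sigma,\kappa)$ the truncation of $\{r\mid\sigma\preceq U(r)\}$ at $\kappa$.

To iterate the logarithm a real number of times, let $T(u)=1+u$ for $0\leq u\leq1$, and $T(u+1)=2^{T(u)}$ for $u\geq0$. The function $T$ is continuous, increasing and computable, and $T(u)\geq1+u$. For $n\geq T(\lambda)$ put
\[
\log^{(\lambda)}n=T(T^{-1}(n)-\lambda).
\]
For integer $\lambda$ this is the usual iterate. For every $\theta>0$,
\begin{equation}\label{e:tower}
T(u+\theta)/T(u)\to\infty\qquad(u\to\infty).
\end{equation}
Indeed, $g(u)=T(u+\theta)-T(u)$ has a positive minimum on $[0,1]$, and $g(u+1)=T(u+1)(2^{g(u)}-1)\geq(2\ln2)g(u)$. So $g(u)\to\infty$, and the ratio in (\ref{e:tower}) is $2^{g(u-1)}$. It follows, by taking logarithms, that $(\log n)^{0.01}$ and $2^{\sqrt{\log\log n}}$ eventually exceed $\log^{(3/2)}n$.

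\begin{definition}
A sequence $x$ is {\rm $\lambda$-complex} if there is $c>0$ such that $C(x\rest n)\geq c\log^{(\lambda)}n$ for almost all $n$.
\end{definition}
Thus the $0$-complex sequences are those of positive dimension, and the condition becomes weaker as $\lambda$ grows.

\section{Defining ML-independence}

Imagine that $x_1,\ldots,x_t$ are printed by $t$ copies of $U$ reading independent coin sequences $\bar r=(r_1,\ldots,r_t)$. We reject this explanation if finite prefixes of the outputs force the coins into effectively given events of smaller and smaller probability.

\begin{definition}
An event $G\subseteq(\zo^\infty)^t$ {\rm covers} $\bar x$ if, for some $n$, it contains every $\bar r$ such that $x_k\rest n\preceq U(r_k)$ for all $k$. A {\rm test} is a sequence $(G_i)$ of uniformly effectively open events with $\Pr(G_i)=O(2^{-i})$. In a {\rm $\emptyset'$-test}, the events are uniformly effectively open relative to $\emptyset'$.
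\end{definition}

\begin{definition}\label{d:indep}
The sequences $x_1,\ldots,x_t$ are {\rm ML-independent} if in every test only finitely many events cover $\bar x$. They are {\rm strongly ML-independent} if the same holds for every $\emptyset'$-test.
\end{definition}

\begin{remark}{\rm
The idea of this definition is Levin's. He defines the mutual information of two sequences as their randomness deficiency with respect to $M\otimes M$~\cite{Lev84}, and in~\cite{Lev12} he measures this deficiency through the coins that generate the prefixes. Definition~\ref{d:indep} is a qualitative version for $t$-tuples, with the generator fixed to be $t$ copies of $U$.}
\end{remark}

\begin{remark}{\rm
In~\cite{CZ08}, $x$ and $y$ are called \emph{independent} if $C^y(x\rest n)\geq C(x\rest n)-O(\log n)$ and symmetrically. They are called \emph{finitary-independent} if $C(x\rest n\;y\rest m)\geq C(x\rest n)+C(y\rest m)-O(\log n+\log m)$. Neither notion supports extraction for $\lambda\geq1$. To see this, place the bits of Miller's sequence~\cite{Mil11} at the positions $2^i$, with zeros elsewhere. The resulting $x$ has $C(x\rest n)=\Theta(\log n)$. So it is $1$-complex and independent with itself in both senses, yet it computes no random sequence.}
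\end{remark}

\subsection{Properties of ML-independent sequences}

\begin{proposition}\label{p:props}
\begin{itemize}
\item[\rm(a)] If $x_1,\ldots,x_t$ are (strongly) ML-independent and each $x_k$ computes $y_k$, then $y_1,\ldots,y_t$ are (strongly) ML-independent.
\item[\rm(b)] If $x$ and $y$ are ML-independent, then they are finitary-independent.
\item[\rm(c)] If $x$ and $y$ are ML-independent, then no $\lambda$-complex sequence is computable from both.
\end{itemize}
\end{proposition}

\Proof (a) Let $y_k=f_k(x_k)$, and choose a string $\rho_k$ such that $U(\rho_kr)$ prints the successive bits computed by $f_k$ with oracle $U(r)$. Given a test $(G_i)$, the events $G_i'=\{\bar r\mid(\rho_1r_1,\ldots,\rho_tr_t)\in G_i\}$ form a test of the same kind. If $G_i$ covers $\bar y$, then $G_i'$ covers $\bar x$.

(b) For each prefix-free program $p$ that outputs a pair $(\sigma,\tau)$, put into $G_i$ the truncation at $2^{-i-|p|}$ of the event ``$\sigma\preceq U(r_1)$ and $\tau\preceq U(r_2)$''. This is a test, so some $G_i$ does not cover $(x,y)$. Hence $M(x\rest n)M(y\rest m)>2^{-i-H(x\rest n,\,y\rest m)}$ for all $n,m$. Now use Fact~\ref{f:M}(b) and the bound $H(x\rest n,y\rest m)\leq C(x\rest n\;y\rest m)+O(\log n+\log m)$.

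(c) By (a), it is enough to show that a $\lambda$-complex $v$ is not ML-independent with itself. Take a computable sequence $(n_i)$ with $\log^{(\lambda)}n_i\geq i^2$. By Fact~\ref{f:M}(b), $M(v\rest n_i)\leq2^{-i}$ for almost all $i$. So almost all events of the test $G_i=\bigcup_{|\sigma|=n_i}L(\sigma,2^{-i})\times L(\sigma,2^{-i})$ cover $(v,v)$.\QED

\section{Examples of ML-independent sequences}

\begin{proposition}\label{p:coins}
Suppose that $r_k$ computes $x_k$ for each $k$. If $r_1\oplus\cdots\oplus r_t$ is random, then $x_1,\ldots,x_t$ are ML-independent. If it is random relative to $\emptyset'$, they are strongly ML-independent. In particular, the outputs of randomized algorithms with independent coins, when all infinite, are almost surely strongly ML-independent.
\end{proposition}

\Proof Write $x_k=U(\rho_kr_k)$. An event that covers $\bar x$ contains the point $(\rho_1r_1,\ldots,\rho_tr_t)$. This point is random (relative to $\emptyset'$), so it lies in only finitely many events of any test ($\emptyset'$-test).\QED

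For random sequences we recover the customary notion.

\begin{proposition}
Random sequences $x_1,\ldots,x_t$ are ML-independent if and only if their join is random.
\end{proposition}

\Proof One direction is in Proposition~\ref{p:coins}. If the join is not random, there are uniformly c.e.\ sets $W_i$ of strings of length divisible by $t$, each containing a prefix of the join, with $\sum_{\tau\in W_i}2^{-|\tau|}\leq2^{-i}$. Take an integer $c$ with $M(x_k\rest n)\leq c2^{-n}$ for all $k,n$. Let $G_i$ be the union of the sets $\prod_kL(\sigma_k,c2^{-|\sigma_k|})$ over $\sigma_1\oplus\cdots\oplus\sigma_t\in W_i$. Then $\Pr(G_i)\leq c^t2^{-i}$, and every $G_i$ covers $\bar x$.\QED

There is also a sufficient condition in terms of initial segments. It shows that every sequence has many ML-independent partners.

\begin{proposition}
If, for some constant $c$ and infinitely many $n$,
\[
M(x_1\rest n\oplus\cdots\oplus x_t\rest n)\leq c\,M(x_1\rest n)\cdots M(x_t\rest n),
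\]
then $x_1,\ldots,x_t$ are ML-independent. For every $x$, the set of sequences ML-independent with $x$ has measure one.
\end{proposition}

\Proof Given a test, let $R(\tau)$ be the sum over $i$ of the probability that $G_i$ occurs and the interleaved outputs $U(r_1),\ldots,U(r_t)$ begin with $\tau$. By Fact~\ref{f:M}(a), $R=O(M)$. If $N$ of the events cover $\bar x$, then $R(x_1\rest n\oplus\cdots\oplus x_t\rest n)\geq N\prod_kM(x_k\rest n)$ for almost all $n$. So $N$ is bounded.

Fact~\ref{f:M}(a) also gives $\sum_{|\tau|=|\sigma|}M(\sigma\oplus\tau)=O(M(\sigma))$ and $2^{-|\tau|}=O(M(\tau))$. Hence the ratio $M(x\rest n\oplus y\rest n)/(M(x\rest n)M(y\rest n))$ has expectation $O(1)$ over $y$. By Fatou's lemma its lower limit is finite for almost every $y$.\QED

\section{Effective constructions of random sequences}

This section proves the main result.

\begin{theorem}\label{t:main}
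Let $t\geq2$ be an integer and let $\lambda\geq0$ be real.
\begin{itemize}
\item[\rm(a)] If $\lambda<t$, then any $t$ strongly ML-independent $\lambda$-complex sequences compute a sequence that is random relative to each of them.
\item[\rm(b)] If $\lambda\geq t$, then there are $t$ strongly ML-independent $\lambda$-complex sequences that together compute only sequences of dimension $0$.
\item[\rm(c)] For $t=2$, ML-independence is enough in {\rm(a)}. For every $t$, if $\lambda<t$, then any $t+1$ ML-independent $\lambda$-complex sequences compute a random sequence.
\end{itemize}
\end{theorem}

The reductions in (a) and (c) may depend on the inputs. We first build the extractor that all of them use. Two sources are treated in Section~\ref{s:two}, the rest of (a) and (c) in Section~\ref{s:many}, and (b) in Section~\ref{s:few}.

\subsection{Producing random bits from short descriptions}

For an integer $j\geq1$ and a rational $\alpha\geq0$, let $\nu_j(\alpha)$ be an integer, computable from $j$ and $\alpha$, with $T(j^2+\alpha)\leq\nu_j(\alpha)\leq T(j^2+\alpha)+2$. For fixed $\beta,\gamma$ and $j\to\infty$,
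\begin{equation}\label{e:scales}
\begin{array}{ll}
\nu_j(\beta)=o(\nu_j(\gamma)) & \mbox{if }\gamma>\beta,\\[.5ex]
\log\nu_j(\beta)=o(\nu_j(\gamma)) & \mbox{if }\gamma>\beta-1,\\[.5ex]
j+\sum_{i<j}\nu_i(\beta)=o(\nu_j(0)). &
\end{array}
\end{equation}
The first two lines follow from (\ref{e:tower}). In the third, the left side is $O(T(j^2-1)^2)$, whereas $\nu_j(0)\geq2^{T(j^2-1)}$.

Write $C_j(x,\alpha)=C(x\rest\nu_j(\alpha))$. If $x$ is $\lambda$-complex, then for all rationals $\alpha\geq\lambda'>\lambda$ and $\theta>0$,
\begin{equation}\label{e:trivial}
\nu_j(\alpha-\lambda')\leq C_j(x,\alpha)<\nu_j(\alpha+\theta)\quad\mbox{for almost all }j.
\end{equation}

The extractor needs two things. The first is a supply of pairs of prefixes in which the complexity of each member is well above the logarithm of a known description length of the other.

\begin{definition}
A {\rm match} for $\bar x$ on a set $J$ of positive integers consists of indices $k\neq l$ and non-negative rationals $\alpha,\beta,\gamma,\alpha',\beta',\gamma'$ such that $\gamma>\max\{0,\beta'-1\}$, $\gamma'>\max\{0,\beta-1\}$, and, for almost all $j\in J$,
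\[
\nu_j(\gamma)\leq C_j(x_k,\alpha)<\nu_j(\beta),\qquad
\nu_j(\gamma')\leq C_j(x_l,\alpha')<\nu_j(\beta').
\]
\end{definition}

The second is a way of finding elements of $J$ with little communication between the sources.

\begin{definition}
A {\rm voting rule} consists of $t$ oracle machines. On an input $(i,j)$ with $i<j$, the $k$-th machine, with oracle $x_k$, votes yes, votes no, or diverges. Let $\nxt(i)$ be the least $j>i$ such that all machines vote yes on $(i,j)$, provided that all the votes on $(i,i+1),\ldots,(i,j)$ converge. The rule {\rm selects from} $J$ if, for almost all $i$, $\nxt(i)$ is defined and belongs to $J$.
\end{definition}

\begin{proposition}\label{p:extract}
Suppose that $x_1,\ldots,x_t$ are ML-independent, that they have a match on $J$, and that some voting rule selects from $J$. Then $\bar x$ computes a sequence that is random relative to each of $x_1,\ldots,x_t$.
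\end{proposition}

The proof uses two lemmas. Let $A,B,a$ be positive integers and $K=2^{2a+4}$. Call a $2^A\times2^B$ matrix $E$ with entries $\pm1$ \emph{$a$-balanced} if
\[
\Big|\sum_{u,v}p(u)q(v)E(u,v)\Big|\leq2^{-a}
\]
for all real vectors $p,q$ with $\|p\|_1,\|q\|_1\leq1$, $\|p\|_\infty\leq1/(KB)$ and $\|q\|_\infty\leq1/(KA)$.

\begin{lemma}\label{l:matrix}
From $A,B,a$ one can compute $\pm1$ matrices $E^\tau$, for $\tau\in\zo^A$, such that the entrywise product $E^\tau E^{\tau'}$ is $a$-balanced whenever $\tau\neq\tau'$. In particular, one can compute an $a$-balanced matrix.
\end{lemma}

\Proof Every admissible $p$ is a convex combination of vectors with at most $KB$ non-zero entries, each equal to $\pm1/(KB)$. There are at most $(2^{A+1}+1)^{KB}\leq2^{3KAB}$ such vectors. The same holds for $q$ with $A$ and $B$ exchanged, and it is enough to check these vectors.

Choose all entries of all the $E^\tau$ independently and uniformly. For $\tau\neq\tau'$, the entries of $E^\tau E^{\tau'}$ are independent uniform signs. Since $\sum_{u,v}p(u)^2q(v)^2\leq1/(K^2AB)$, Hoeffding's inequality bounds the probability of failure for fixed $p,q,\tau,\tau'$ by $2\exp(-2^{-2a}K^2AB/2)=2e^{-8KAB}$. As $2^{2A}\cdot2^{6KAB}\cdot2e^{-8KAB}<1$, suitable matrices exist. They can be found by exhaustive search.\QED

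\begin{lemma}\label{l:bias}
Let $x_1,\ldots,x_t$ be ML-independent, let $1\leq c\leq t$, and let $z$ be a sequence of signs. Let $Z$ be the output, finite or infinite, of an algorithm that reads $\bar r$. Suppose that for every $m$ the event $z\rest m\preceq Z$ covers $\bar x$. Put
\[
\Delta(w)=\big|\Pr[w(+1)\preceq Z\mid r_c]-\Pr[w(-1)\preceq Z\mid r_c]\big|.
\]
If $\sum_{|w|\geq m}\Ex\,\Delta(w)\leq2^{-m}$ for all $m$, then $z$ is random relative to $x_c$.
\end{lemma}

\Proof Let $G_m$ be the event that $Z$ has a prefix $w$ with $H^{U(r_c)}(w)<|w|-2m$. These events are uniformly effectively open. Fix $r_c$ and let $P(w)=\Pr[w\preceq Z\mid r_c]$. For either sign $b$ we have $P(wb)\leq(P(w)+\Delta(w))/2$. By induction, for $|w|\geq m$,
\[
P(w)\leq2^{m-|w|}+\sum_{v\prec w,\ |v|\geq m}2^{|v|-|w|}\Delta(v).
\]
Sum this over the prefix-free set of minimal strings $w$ with $H^{U(r_c)}(w)<|w|-2m$. The first terms add up to at most $2^{-m}$. By Kraft's inequality, each $\Delta(v)$ receives total coefficient at most $1$. Averaging over $r_c$ gives $\Pr(G_m)\leq2\cdot2^{-m}$, so $(G_m)$ is a test.

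If $z$ were not random relative to $x_c$, then for each $m$ some prefix $w$ of $z$ would satisfy $H^{x_c}(w)<|w|-2m$. This inequality uses only a finite part of $x_c$. Hence every $G_m$ would cover $\bar x$, a contradiction.\QED

\noindent{\em Proof} of {\bf Proposition~\ref{p:extract}.} With the parameters of the match, put
\[
A_j=\nu_j(\beta),\quad B_j=\nu_j(\beta'),\quad a_j=\nu_j(0),\quad
\kappa_j=\frac{2^{-2a_j-4}}{B_j},\quad\kappa_j'=\frac{2^{-2a_j-4}}{A_j},
\]
and $h_j=tj+2\sum_{i<j}(A_i+B_i)$. By (\ref{e:scales}), for almost all $j$,
\begin{equation}\label{e:aj}
a_j\geq2(h_j+j)+1.
\end{equation}
The lengths $\nu_j(\alpha)$ and $\nu_j(\alpha')$ have prefix-free complexity $O(\log j)$. So Fact~\ref{f:M}(b), the match and (\ref{e:scales}) give, for almost all $j\in J$,
\begin{equation}\label{e:light}
M(x_k\rest\nu_j(\alpha))\leq\kappa_j,\qquad M(x_l\rest\nu_j(\alpha'))\leq\kappa_j'.
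\end{equation}
Fix $j_0$ larger than all the exceptions to these statements, to the match and to the voting rule.

\emph{The reduction.} There are fewer than $2^A$ strings $\sigma$ with $C(\sigma)<A$. The \emph{$A$-name} of such a string is its rank in a fixed enumeration of them. Let $E_j$ be an $a_j$-balanced $2^{A_j}\times2^{B_j}$ matrix computed by Lemma~\ref{l:matrix}. For $m=1,2,\ldots$, the reduction selects $j=j_m=\nxt(j_{m-1})$. It finds the $A_j$-name $u$ of $x_k\rest\nu_j(\alpha)$ and the $B_j$-name $v$ of $x_l\rest\nu_j(\alpha')$, and prints $E_j(u,v)$. Let $z$ be the resulting sequence.

For the analysis, let $Z$ be the output of the same procedure run on $U(r_1),\ldots,U(r_t)$, with one addition. After reading the prefixes $\sigma$ and $\sigma'$ for a selected $j$, and before printing, it waits until it sees that $r_k\in L(\sigma,\kappa_j)$ and $r_l\in L(\sigma',\kappa_j')$. By (\ref{e:light}), these checks always succeed on the prefixes of $\bar x$. Hence each event $z\rest m\preceq Z$ covers $\bar x$.

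\emph{The bias.} Fix $c$. Let $Z_m$ be the $m$-th sign of $Z$, or $0$ if it is never printed. For each $w$ there is a $\pm1$-valued function $f_w$ with
\begin{equation}\label{e:delta}
\Ex\,\Delta(w)=\Ex\big[f_w(r_c)\,\mathbf 1_{w\preceq Z}\,Z_{|w|+1}\big].
\end{equation}
A \emph{history ending at $j$} lists all the votes cast up to and including a selection of $j$, together with the names obtained at the earlier selections. There are at most $2^{h_j}$ such histories. Each determines the string $w$ printed so far, and $|w|<j$. Every vote, name and check depends on just one coin sequence. Therefore the event that a given history occurs is a product $Q_1\times\cdots\times Q_t$.

Consider the contribution of one history to (\ref{e:delta}). Write $f_w(r_c)\prod_i\mathbf 1_{Q_i}(r_i)=\prod_ig_i(r_i)$, with $|g_i|\leq1$. If $u$ is the $A_j$-name of a string $\sigma_u$ of length $\nu_j(\alpha)$, let $p(u)$ be the integral of $g_k$ over $L(\sigma_u,\kappa_j)$. Otherwise let $p(u)=0$. These sets are pairwise disjoint, so $\|p\|_1\leq1$ and $\|p\|_\infty\leq\kappa_j$. Define $q$ in the same way from $g_l$ and $\kappa_j'$. The contribution equals
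\[
\Big(\prod_{i\neq k,l}\Ex\,g_i\Big)\sum_{u,v}p(u)q(v)E_j(u,v),
\]
and its absolute value is at most $2^{-a_j}$. Summing over histories and using (\ref{e:aj}),
\[
\sum_{|w|\geq m}\Ex\,\Delta(w)\leq\sum_{j>\max\{m,j_0\}}2^{h_j-a_j}\leq2^{-m}.
\]
By Lemma~\ref{l:bias}, $z$ is random relative to $x_c$.\QED

\subsection{If there are two sources}\label{s:two}

With two sources, it is enough to compress one of them.

\begin{theorem}\label{t:two}
If $\lambda<2$, then any two ML-independent $\lambda$-complex sequences $x_1,x_2$ compute a sequence that is random relative to $x_1$ and random relative to $x_2$.
\end{theorem}

\Proof Take a rational $\theta>0$ with $\lambda'=2-4\theta>\lambda$. Let $\beta$ be the least non-negative multiple of $\theta$ for which $J=\{j\mid C_j(x_1,4)<\nu_j(\beta)\}$ is infinite. By (\ref{e:trivial}), $\beta$ exists and $\beta>2$. Put
\[
\alpha=4,\quad\gamma=\beta-\theta,\quad\alpha'=\beta+1-3\theta,\quad\beta'=\alpha'+\theta,\quad\gamma'=\alpha'-\lambda'.
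\]
Then $\gamma>\beta-2\theta=\beta'-1>0$ and $\gamma'=\beta-1+\theta$. The minimality of $\beta$ gives the lower bound required of $x_1$, and (\ref{e:trivial}) gives both bounds for $x_2$. So this is a match on $J$.

The set $J$ is infinite and c.e.\ in $x_1$, so it has an infinite subset $J'$ computable from $x_1$. Let the first machine vote yes on $(i,j)$ exactly when $j\in J'$, and let the second always vote yes. This rule selects from $J$, and Proposition~\ref{p:extract} applies.\QED

\begin{corollary}
There is a single truth-table reduction $f$ such that, for all ML-independent $x$ and $y$ of positive dimension, $f(x,y)$ is random relative to $x$ and random relative to $y$.
\end{corollary}

\Proof By (\ref{e:trivial}), every such pair has the match $\alpha=\alpha'=2$, $\beta=\beta'=9/4$, $\gamma=\gamma'=3/2$ on the set of all $j$. Let both machines always vote yes. From some fixed $j$ on, every string of length $\nu_j(2)$ has a $\nu_j(9/4)$-name, so the reduction started there is total. The input-dependent choice of a larger $j_0$ only deletes finitely many output bits.\QED

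A sequence that is random relative to $x$ is finitary-independent with $x$~\cite[Section~3]{CZ08}. So the output in Theorem~\ref{t:two} is non-trivially finitary-independent with each input. Applying Proposition~\ref{p:coins} to the two halves of a random sequence, we also get a characterization.

\begin{corollary}
Let $0\leq\lambda<2$. A sequence computes a random sequence if and only if it computes two ML-independent $\lambda$-complex sequences.
\end{corollary}

\subsection{If there are more sources}\label{s:many}

We first show that more than $\lambda$ sources always have a match. Independence plays no role in this step.

\begin{lemma}\label{l:profile}
Let $t\geq2$ and $\lambda<t$, and let $x_1,\ldots,x_t$ be $\lambda$-complex. There are a finite set $\Lambda$ of rationals, and rationals $\beta_k(\alpha)$ for $k\leq t$ and $\alpha\in\Lambda$, such that the set
\begin{equation}\label{e:J}
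J=\{j\mid C_j(x_k,\alpha)<\nu_j(\beta_k(\alpha))\mbox{ for all }k\leq t\mbox{ and }\alpha\in\Lambda\}
\end{equation}
is infinite and $\bar x$ has a match on $J$ with $\beta>t$.
\end{lemma}

\Proof Choose $\theta=1/q$, for an integer $q\geq3$, with $\lambda'=t-(t+2)\theta>\lambda$. Let $\Lambda$ consist of the multiples of $\theta$ in $[2t,3t+2]$. A \emph{profile} assigns to each $k\leq t$ and $\alpha\in\Lambda$ a multiple $\beta_k(\alpha)$ of $\theta$ in $[0,\alpha+\theta]$. Call it \emph{recurrent} if the set (\ref{e:J}) is infinite. There are finitely many profiles, and the largest is recurrent by (\ref{e:trivial}). Fix a recurrent profile that is minimal in the pointwise order. By (\ref{e:trivial}) again,
\begin{equation}\label{e:floor}
\beta_k(\alpha)>\alpha-\lambda'>t.
\end{equation}
Lowering any one value by $\theta$ destroys recurrence. Hence $C_j(x_k,\alpha)\geq\nu_j(\beta_k(\alpha)-\theta)$ for all $k$ and $\alpha$ and almost all $j\in J$.

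Suppose that $\beta=\beta_k(\alpha)$ and $\beta'=\beta_l(\alpha')$ differ by less than $1-\theta$ for some $k\neq l$ and $\alpha,\alpha'\in\Lambda$. Then $\gamma=\beta-\theta$ and $\gamma'=\beta'-\theta$ complete a match, and we are done.

Otherwise, values that belong to different sources are always at least $1-\theta$ apart. Let $b=\beta_1(3t+1)$, so that $2t+1<b\leq3t+1+\theta$. Then $\alpha=b+1-3\theta$ is in $\Lambda$. For $l\geq2$ we have $\beta_l(\alpha)\leq\alpha+\theta<b+(1-\theta)$, and therefore $\beta_l(\alpha)\leq b-(1-\theta)$. These $t-1$ values are themselves at least $1-\theta$ apart. So the least of them is at most
\[
b-(t-1)(1-\theta)=\alpha-t+(t+2)\theta=\alpha-\lambda'.
\]
This contradicts (\ref{e:floor}).\QED

Membership in $J$ now depends on all the sources. If we simply took the first element of $J$ to be enumerated, the choice could depend on them in a complicated way, and it could be correlated with the bit to be extracted. Instead we give the sources common deadlines that are computed in advance. This is the only place where the halting problem is used.

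\begin{lemma}\label{l:vote}
If $x_1,\ldots,x_t$ are strongly ML-independent and a set $J$ of the form {\rm(\ref{e:J})} is infinite, then some voting rule selects from $J$.
\end{lemma}

\Proof There are computable lengths $N_j$ and uniformly c.e.\ sets $W_{k,j}\subseteq\zo^{N_j}$ such that $j\in J$ if and only if $x_k\rest N_j\in W_{k,j}$ for all $k$. Let $W_{k,j}[s]$ be the part enumerated in $s$ steps. Let $V_j[s]$ be the clopen event that, for all $k$, within $s$ steps $U(r_k)$ prints a prefix belonging to $W_{k,j}[s]$. Put $V_j=\bigcup_sV_j[s]$.

For each $i$, run the following process, which uses no oracle. Start with $s_0=i$ and $D_0=\emptyset$. Given $s_b$ and $D_b$, search for the least $s>s_b$ such that
\[
D=D_b\cup\bigcup_{s_b<j\leq s}V_j[s]
\]
satisfies $\Pr(D)>\Pr(D_b)+2^{-i}$. If it is found, put $s_{b+1}=s$ and $D_{b+1}=D$. Fewer than $2^i$ searches succeed. Let $s^*$ and $D^*$ be the last values defined; $\emptyset'$ computes them from $i$. Since the last search fails, the event
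\[
G_i=\Big(\bigcup_{j>s^*}V_j\Big)\setminus D^*
\]
has probability at most $2^{-i}$. As $D^*$ is clopen, $(G_i)$ is a $\emptyset'$-test.

On input $(i,j)$, the $k$-th machine runs process $i$ until it finds $b$ with $s_b<j\leq s_{b+1}$. It votes yes if $x_k\rest N_j\in W_{k,j}[s_{b+1}]$, and no otherwise. Whenever $\nxt(i)$ is defined, it belongs to $J$.

Suppose that $\nxt(i)$ is undefined. The votes converge for all $j\in(i,s^*]$, so none of these $j$ receives $t$ votes yes. Hence no $\bar r$ that prints long enough prefixes of $\bar x$ lies in $D^*$. On the other hand, $J$ contains some $j>s^*$, and every $\bar r$ that prints long enough prefixes of $\bar x$ lies in $V_j$. So $G_i$ covers $\bar x$. This happens for only finitely many $i$.\QED

\noindent{\em Proof} of {\bf Theorem~\ref{t:main}(a).} Combine Lemma~\ref{l:profile}, Lemma~\ref{l:vote} and Proposition~\ref{p:extract}.\QED

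\noindent{\em Proof} of {\bf Theorem~\ref{t:main}(c).} The first statement is Theorem~\ref{t:two}. For the second, we replace the voting rule by a source that takes no part in the selection.

Apply Lemma~\ref{l:profile} to $x_1,\ldots,x_t$, and keep the notation from the proof of Proposition~\ref{p:extract}. Since $\beta>t>\lambda$, (\ref{e:trivial}) gives $C_j(x_{t+1},\beta)\geq\nu_j(\beta-t)$. Hence $M(x_{t+1}\rest A_j)\leq2^{-a_j}$ for almost all $j$. Choose $j_0$ larger than all the exceptions to this bound, to (\ref{e:aj}), to (\ref{e:light}) and to the match. As $J$ is infinite and c.e.\ in $x_1\oplus\cdots\oplus x_t$, some machine with these $t$ oracles lists elements $j_1<j_2<\cdots$ of $J$ above $j_0$. We may assume that its list is increasing and above $j_0$ for all oracles.

For each listed $j$, find the names $u,v$ as before, and print $E_j^\tau(u,v)$. Here $\tau=x_{t+1}\rest A_j$, and the matrices are those of Lemma~\ref{l:matrix} for $A_j,B_j,a_j$. Let $z$ be the output. Define $Z$ as before, with the third check $r_{t+1}\in L(\tau,2^{-a_j})$. Again each event $z\rest m\preceq Z$ covers $(x_1,\ldots,x_{t+1})$.

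A history ending at $j$ now consists of the indices listed before $j$ and the triples $(u,v,\tau)$ obtained for them. There are at most $2^{h_j}$ of these. Each occurs on an event $Q\times Q'$, where $Q$ concerns $r_1,\ldots,r_t$ and $Q'$ concerns $r_{t+1}$. Define $p$ and $q$ as before with $g_k=g_l=1$, and let $\rho(\tau)=\Pr(Q'\cap L(\tau,2^{-a_j}))$. Take $c=1$ in (\ref{e:delta}) and integrate over $r_{t+1}$ first. The contribution of the history is at most
\[
\sum_{u,v}p(u)q(v)\Big|\sum_\tau\rho(\tau)E_j^\tau(u,v)\Big|.
\]
By the Cauchy--Schwarz inequality, the square of this quantity is at most
\[
\sum_{\tau,\tau'}\rho(\tau)\rho(\tau')\sum_{u,v}p(u)q(v)E_j^\tau(u,v)E_j^{\tau'}(u,v)
\leq\sum_\tau\rho(\tau)^2+2^{-a_j}\leq2^{1-a_j}.
\]
By (\ref{e:aj}), the histories ending at $j$ contribute at most $2^{-j}$ in total. Lemma~\ref{l:bias} shows that $z$ is random.\QED

We do not know whether the additional source is ever needed, that is, whether part (a) holds under ML-independence for $t\geq3$.

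\subsection{If there are too few sources}\label{s:few}

A $t$-complex sequence is $\lambda$-complex for every $\lambda\geq t$. So Theorem~\ref{t:main}(b) follows from Proposition~\ref{p:coins} and the next result.

\begin{theorem}\label{t:lower}
For every $t\geq1$ and $\epsilon>0$ there are $t$ randomized algorithms with the following property. When they are run on independent coins, with probability at least $1-\epsilon$ they print $t$-complex sequences whose join computes only sequences of dimension $0$.
\end{theorem}

\Proof The algorithms, which we call sources, jointly produce blocks $b_1,b_2,\ldots$ Block $i$ belongs to the source $k$ with $k\equiv i\pmod t$, and $x_k$ is the concatenation of the blocks of source $k$. Block $i$ has length $n_i$, where
\[
\ell_i=n_1+\cdots+n_{i-1},\qquad m_i=i(\ell_i+1),\qquad d_i=i+(m_i+1)2^{\ell_i},\qquad n_i=2id_i.
\]
If all the blocks are produced, we say that $X=b_1b_2\cdots$ \emph{exists}. It is then Turing equivalent to the join of the $x_k$.

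For $1\leq e\leq i+1$, call a set $S\subseteq\zo^{n_i}$ \emph{$e$-large} if it has at least $2^{n_i-(i+1-e)d_i}$ elements. The condition becomes stronger as $e$ grows. The full set always satisfies it, and every $e$-large set has at least $2^{n_i/2}$ elements.

Let $\Phi_1,\Phi_2,\ldots$ be an effective list in which every Turing reduction occurs infinitely often. Requirement $e$ tries to make a prefix of $\Phi_e(X)$ highly compressible. Smaller indices have higher priority. Fix a computable function $e(s)\leq s$ that takes every positive value infinitely often, and a rational $\eta>0$ with $t\eta\leq\min\{\epsilon,1\}$.

\medskip
\noindent{\bf The sources.} All the sources simulate one deterministic schedule, described below. At stage $a$ the schedule may open an \emph{attempt} for requirement $e(a)$, which we call attempt $a$. The attempt stays pending until it is closed at a later stage $s$, which may never happen. It is closed either by cancellation or by success. In the case of success it specifies $e(a)$-large sets $S_i\subseteq\zo^{n_i}$ for $a\leq i<s$, and we say that it \emph{governs} these $i$.

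The random choices are $\omega_i=(\xi_{i,1},\ldots,\xi_{i,t},\pi_i)$, for $i\geq1$, with all components independent. The bit $\xi_{i,k}$ is drawn by source $k$ and equals $1$ with probability $\eta2^{-e(i)}$. Source $k$ \emph{joins} attempt $a$ if $\xi_{a,k}=1$. The component $\pi_i$ is a uniformly random ordering of $\zo^{n_i}$, drawn by the owner of block $i$.

To produce block $i$, its owner waits until all the attempts $a\leq i$ that it has joined are closed. Among the successful attempts that it has joined and that govern $i$, it takes the one of highest priority and uses its set $S_i$. If there is none, it uses $\zo^{n_i}$. The block is the $\pi_i$-first element of this set. Thus each source uses only its own coins.

The \emph{stem} at $a$ is the string $b_1\cdots b_{a-1}$. It is a partial function of $\omega_{<a}=(\omega_1,\ldots,\omega_{a-1})$, which ranges over a finite set. The stem is \emph{ready} at stage $s$ if all the attempts for which its blocks must wait were closed before stage $s$.

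\medskip
\noindent{\bf The schedule.} Each requirement keeps a \emph{record}. This is an event depending on finitely many $\omega_i$, and it is initially empty. At stage $s$, let $e=e(s)$. If $e$ has no pending attempt, open attempt $s$. Otherwise let $a$ be its pending attempt. Search for $e$-large sets $S_a,\ldots,S_{s-1}$ and an event $D$ depending only on $\omega_{<a}$ such that:
\begin{itemize}
\item[(i)] $\Pr(D)>2^{-e}$, and $D$ is disjoint from the record of $e$;
\item[(ii)] for each outcome in $D$, the stem $\sigma$ at $a$ is ready, and $\Phi_e$ computes its first $m_a$ bits within $s$ steps, with one and the same result, from all the oracles $\sigma b_a\cdots b_{s-1}$ with $b_i\in S_i$.
\end{itemize}
The result in (ii) may depend on $\sigma$. The search is finite. If it finds a solution, attempt $a$ succeeds with the first solution found. We then add the event $D\cap\{\xi_{a,1}=\cdots=\xi_{a,t}=1\}$ to the record of $e$. We also cancel the pending attempts, and erase the records, of all requirements of lower priority.

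\begin{claim}
Each requirement succeeds finitely often and has exactly one attempt that is never closed. The probability that $X$ exists is at least $1-\epsilon$.
\end{claim}

\Proof By induction, the requirements of higher priority than $e$ eventually stop succeeding. The events added to the record of $e$ after that point are pairwise disjoint, and each has probability greater than $2^{-e}(\eta2^{-e})^t$. So there are finitely many, and the last attempt of $e$ stays pending. The sequence $X$ exists unless some source joins an attempt that is never closed. This has probability at most $\sum_et\eta2^{-e}\leq\epsilon$.\QED

Let $R_e$ be the final record of requirement $e$.

\begin{claim}\label{c:record}
The probability that $X$ exists, $\Phi_e(X)$ is total, and $R_e$ does not occur is at most $4\cdot2^{-e}$.
\end{claim}

\Proof Suppose not, and let $a\geq e$ be the attempt of $e$ that is never closed. We show that it succeeds.

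No requirement $e'\leq e$ succeeds after stage $a$. So every successful attempt that governs some $i\geq a$ belongs to a requirement $e'>e$. Each such requirement has at most one attempt governing $a$. Thus the probability that some source joins a successful attempt governing $a$ is at most $\sum_{e'>e}t\eta2^{-e'}\leq2^{-e}$. Remove this possibility from the event in the claim, and call the remaining event $F$. Then $\Pr(F)>3\cdot2^{-e}$.

By Fubini's theorem we can fix the bits $\xi_{i,k}$, for all $i\geq a$ and all $k$, so that the conditional probability of $F$ exceeds $3\cdot2^{-e}$. For $i\geq a$, let $S_i'$ be the set that the owner of block $i$ would choose, given these bits, if it considered only the successful attempts opened at stages $\geq a$. Each $S_i'$ is $(e+1)$-large. On $F$, block $i$ is indeed the $\pi_i$-first element of $S_i'$. These first elements are uniform in their sets, independent of one another, and independent of $\omega_{<a}$. Note also that $R_e$ depends only on $\omega_{<a}$.

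For a stage $s>a$ and $\sigma\in\zo^{\ell_a}$, let $\mu(\sigma)$ be the probability that $R_e$ does not occur and that the stem at $a$ is ready at stage $s$ and equals $\sigma$. Let $\varphi(\sigma,b_a,\ldots,b_{s-1})$ be the first $m_a$ bits computed by $\Phi_e$ from the oracle $\sigma b_a\cdots b_{s-1}$, or $\bot$ if they do not appear within $s$ steps. Define the \emph{weight} of a product $S_a\times\cdots\times S_{s-1}$ to be
\[
\sum_\sigma\mu(\sigma)\Pr[\varphi(\sigma,b_a,\ldots,b_{s-1})\neq\bot],
\]
where the $b_i$ are independent and uniform in $S_i$. By continuity of measure, for all large $s$ the product of the sets $S_i'$ has weight greater than $3\cdot2^{-e}$. Fix such an $s$ with $e(s)=e$.

We shrink the factors in the order $i=s-1,s-2,\ldots,a$. Suppose that the factors above $i$ have been shrunk, and that on the current product $\varphi$ does not depend on those coordinates. Each $b_i\in S_i'$ then induces a function of $(\sigma,b_a,\ldots,b_{i-1})$. Partition $S_i'$ according to this function. The number of classes is at most
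\[
(2^{m_a}+1)^{2^{\ell_i}}\leq2^{d_i-i}.
\]
The classes of relative size below $2^{-d_i}$ therefore make up at most a fraction $2^{-i}$ of $S_i'$. The current weight is the average, according to relative size, of the weights obtained by replacing $S_i'$ with one class, and all weights lie in $[0,1]$. So some class $S_i$ of relative size at least $2^{-d_i}$ lowers the weight by at most $2^{-i}$. This class is $e$-large, and after restriction to it $\varphi$ does not depend on $b_i$.

At the end, $\varphi$ depends only on $\sigma$, and the weight exceeds $3\cdot2^{-e}-2^{1-a}\geq2^{-e}$. Let $D$ be the event that $R_e$ does not occur, the stem is ready, and $\varphi\neq\bot$ for this stem. Its probability is the final weight. So (i) and (ii) hold, and attempt $a$ succeeds at stage $s$, a contradiction.\QED

\begin{claim}
Almost surely, if $X$ exists, then every sequence computable from $X$ has dimension $0$.
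\end{claim}

\Proof Suppose that $X$ exists and that $R_e$ occurs, through the event added by attempt $a\geq e$. This attempt was opened after the last success of higher priority, and all the sources have joined it. Hence all the blocks that it governs lie in its sets $S_i$. By (ii), $\Phi_e(X)\rest m_a$ can be computed from the stem $\sigma$ alone. Namely, we recover $a$ from $|\sigma|=\ell_a$, run the schedule until attempt $a$ succeeds, and evaluate $\Phi_{e(a)}$ on any extension of $\sigma$ through the sets $S_i$. So
\[
\frac{C(\Phi_e(X)\rest m_a)}{m_a}\leq\frac{\ell_a+O(1)}{a(\ell_a+1)}=O(1/e),
\]
where $m_a\geq e$ and the hidden constant does not depend on $e$.

By Claim~\ref{c:record} and the Borel--Cantelli lemma, almost surely, if $X$ exists then $R_e$ occurs for all but finitely many of the $e$ for which $\Phi_e(X)$ is total. Every reduction has infinitely many indices, so the claim follows.\QED

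It remains to bound the complexity from below. Given all the bits $\xi_{i,k}$, block $i$, if it is produced, is uniform in a set of at least $2^{n_i/2}$ strings. So the probability that it is produced and has $C(b_i)<n_i/4$ is at most $2^{1-n_i/4}$. Almost surely this happens for only finitely many $i$.

The definitions give $\ell_{i+1}\leq2n_i$ and $\log n_{i+1}=O(n_i)$. Suppose that $x_k\rest n$ ends inside block $i$, for a large $i$. Then $n\leq2n_i$, and taking $t$ logarithms gives $\log^{(t)}n=O(n_{i-t})$. The whole block $b_{i-t}$ can be computed from $x_k\rest n$. Therefore
\[
C(x_k\rest n)\geq n_{i-t}/4-O(1)=\Omega(\log^{(t)}n),
\]
and each $x_k$ is $t$-complex. This proves Theorem~\ref{t:lower}.\QED

Theorem~\ref{t:main} settles every complexity bound of the form $\Omega(\log^{(\lambda)}n)$. It does not cover bounds that grow faster than $\log^{(t)}n$ but more slowly than $\log^{(\lambda)}n$ for every $\lambda<t$. For instance, three sources suffice at complexity $(\log\log n)^2$, and we do not know whether two do.

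\end{document}
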